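\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\bcut}{\textsc{Budgeted Cut}}
\newcommand{\Search}{\textsc{Search}}

\begin{document}
\title{\textbf{Halving the Exponent for Multicriteria Minimum Cut}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the multicriteria minimum cut problem, each edge of a graph has $t$ costs, and we look for a cut that respects a budget on each of them. Armon and Zwick showed in 2006 how to do this in roughly $n^{2t}$ time, by listing the near-minimum cuts of one combined cost. For $t\ge3$, later algorithms have kept the exponent $2t$.

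We halve this exponent. For every fixed $t$, we give a randomized algorithm that runs in $mn^t\,\mathrm{polylog}(n)$ time for arbitrary nonnegative integer costs. We also show that an $O(n^{\gamma})$-time algorithm would solve minimum-weight $t$-clique in $\tO(n^{\gamma+1})$ time. Any further reduction of the coefficient of $t$ would therefore carry over to weighted clique.

Our proof has two ingredients. The first resembles the bounds on small and medium cuts that Gupta, Harris, Lee and Li used for $k$-cut: a part of the solution that uses under half of every budget is unique, and the other parts cost one factor of $n$ per criterion. The second is a reduction, based on flow augmentation, to instances in which the solution is a union of prefixes of a few known vertex sequences.
\end{abstract}

\section{Introduction}

We study the \bcut{} problem: the input is a connected graph $G=(V,E)$ with $n$ vertices and $m$ edges, cost functions $c_1,\dots,c_t:E\to\mathbb Z_{\ge0}$, and integer budgets $b_1,\dots,b_t\ge0$. We want a nonempty proper vertex set $X$ whose boundary $\partial X$ has $c_j(\partial X)\le b_j$ for all $j$. Such a cut is called \emph{feasible}. The case $t=1$ is the global min-cut problem. Larger values of $t$ arise in connectivity interdiction~\cite{Zen14} and flexible network design~\cite{CJK26}. Throughout, $t\ge2$ is fixed and hidden constant factors may depend on it.

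Armon and Zwick~\cite{AZ06} gave the first polynomial-time algorithm. They observed that, unless the minimum cut of a suitably scaled sum of the costs is already feasible, every feasible cut is within a factor $t$ of that minimum. Listing these cuts takes $O(mn^{2t})$ time deterministically, or $\tO(n^{2t})$ time by random contraction~\cite{KS96}. Aissi, Mahjoub and Ravi~\cite{AMR17} saved a logarithmic factor for general $t$ and reached $\tO(n^3)$ for $t=2$. To our knowledge, $n^{2t-O(1)}$ has remained the best bound for general $t$.

On the hardness side, the problem is NP-hard when $t$ is part of the input~\cite{AZ06}. The version that must separate two given vertices is NP-hard already for $t=2$~\cite{PY00}.

Recent work has gone in two directions:
\begin{enumerate}
\item Beideman, Chandrasekaran and Xu~\cite{BCX23} extended the contraction approach to hypergraphs of bounded rank. They also showed that the budgeted optimization problem can have $\Omega(n^t)$ optimal solutions in a graph, against the upper bound of $O(n^{2t})$. Chandrasekaran, Chekuri and Zhu~\cite{CCZ26} gave a quasi-polynomial algorithm for general hypergraphs.
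\item Cong and Xu~\cite{CX26} proved that $O(n^{\lceil2\alpha\rceil-1})$ cuts have cost strictly below $\alpha$ times the minimum. This bounds the Armon--Zwick list by $O(n^{2t-1})$. The exponent is tight, so a substantially faster algorithm cannot write this list down.
\end{enumerate}

We show that one factor of $n$ per criterion is enough.

\begin{theorem}[Main]\label{thm:main}
For every fixed $t\ge2$, there is a randomized algorithm for \bcut{} that performs $mn^t(\log n)^{O(t^3)}$ arithmetic operations. It never returns an infeasible cut. If a feasible cut exists, it returns one with probability $1-1/\mathrm{poly}(n)$.
\end{theorem}

This improves on $\tO(n^{2t})$ for all $t\ge3$ and all edge densities. Binary search extends it to the usual optimization versions.

\begin{corollary}[Optimization]\label{cor:opt}
Let $C\geq 2$ bound the total cost in each criterion. In time $\tO(mn^t)\cdot\tO(\log C)$ we can, with high probability, minimize $c_t$ subject to budgets on $c_1,\dots,c_{t-1}$, or minimize $\max_jc_j$.
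\end{corollary}

The problem is also at least as hard as weighted clique, which is the benchmark used for $k$-cut in~\cite{GHLL22}.

\begin{theorem}[Reduction from Weighted Clique]\label{thm:clique}
Let $t\ge3$ and $\gamma\ge2$. If \bcut{} with $t$ criteria and polynomially bounded costs can be solved in $O(n^\gamma)$ time, then minimum-weight $t$-clique with polynomially bounded weights can be solved in $\tO(n^{\gamma+1})$ time.
\end{theorem}

Thus Theorem~\ref{thm:main} gives exponent at most $t+2$, while an exponent below $t-1$ would beat exhaustive search for weighted clique. Theorem~\ref{thm:clique} is a reduction only, and we make no claim about the true complexity of weighted clique. We do not improve the bound of~\cite{AMR17} for $t=2$, and we leave derandomization open.

\subsection{Our Techniques}

We rescale the costs so that a cut is feasible exactly when all $t$ of its costs are less than $1$.

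Our approach has a parallel in the extremal idea of Gupta, Harris, Lee and Li~\cite{GHLL22}. Let $\lambda_k$ be the minimum weight of a $k$-cut. A cycle has about $n^2$ cuts of weight $2\lambda_k/k$. They show that any graph has only $O_k(n)$ ``medium'' cuts strictly below this weight, and $O_k(1)$ ``small'' cuts below roughly half of it. If there were more, then regions of their Venn diagram, or petals of a sunflower, would form a solution that is too cheap. This linear bound is what halves the exponent for $k$-cut. We use neither their theorem as a black box nor their analysis of contraction. Instead we prove a similar principle for several criteria at once. Informally:
\begin{quote}
$(\star)$ A part of the solution that uses less than half of every budget has at most one candidate. Each criterion allows one part to exceed this, at the price of one factor of $n$.
\end{quote}

For an example, join two vertices by $2t$ long paths, two for each criterion. The edges of a path cost about $1/2$ in its own criterion and nothing in the others. About $n^{2t}$ cuts cross each path once, and all of them are nearly feasible. A feasible one must use an edge of cost below $1/2$ on one path of each pair. But if a path has two such edges, then the segment between them is a feasible cut, and we can stop. So only $t$ of the paths need to be searched.

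\subsubsection{Searching Along Rails}

Suppose we have $O(1)$ vertex sequences, called \emph{rails}, and the solution is a union of prefixes of them. The argument above breaks if there are edges between different rails, because they add to the cost of the segment. Even very cheap edges matter, since we must decide feasibility exactly.

We narrow down the solution by binary search, keeping a window of undecided vertices on each rail. Two rails are \emph{tied} if the edges between their windows are expensive compared with the edges between the two rails that are already known to be cut. Untied groups of rails can be searched separately, and $(\star)$ applies to them. For tied rails, we choose the split points so that every branch either moves all the rails in the same direction or weakens a tie. Ties can be weakened only $O(1)$ times, so a tied group behaves like a single rail, up to logarithmic factors. Ties are similar in spirit to the ``interest'' relation and the Monge structure used for $2$-respecting cuts~\cite{MN20}.

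\subsubsection{Finding the Rails}

If both sides of the solution are well connected, then tree packing~\cite{Kar00} and flow augmentation~\cite{KKPW24} produce rails with constant probability. In general, the sides fall apart into well-connected \emph{pieces}, and we must guess a vertex in each. For a piece of volume $L$, the guess costs a factor of $n/L$.

Pieces play the role of the sunflower petals in~\cite{GHLL22}: each one is a competing cut, so it must be expensive in some criterion. We show that all pieces but the largest can be charged to distinct criteria. A criterion charged to a piece of volume $L$ is spent almost entirely inside a region of volume $O(L)$, which we can locate. It then costs the search a factor of $L$ instead of $n$, which pays for the guess.

\subsection{Outline}

Section~\ref{sec:flow} derives rails from flow augmentation. Section~\ref{sec:simple} normalizes the instance and charges pieces to criteria. Section~\ref{sec:reduce} uses this to reduce a general graph to rails. Section~\ref{sec:search} describes the search and proves the uniqueness half of $(\star)$, and Section~\ref{sec:analysis} proves the counting half. Section~\ref{sec:final} combines these results. Theorem~\ref{thm:clique} is proved in Appendix~\ref{sec:clique}.

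\section{Flow Augmentation and Rails}\label{sec:flow}

We use the following theorem of Kim, Kratsch, Pilipczuk and Wahlstr\"om.

\begin{theorem}[\cite{KKPW24}]\label{thm:aug}
Given an undirected multigraph $H$, vertices $s,s'$ and an integer $k$, one can sample a collection $A$ of new edges in time $k^{O(1)}(|V(H)|+|E(H)|)$ so that the following holds. Each inclusion-minimal $s$--$s'$ edge cut of $H$ with at most $k$ edges is a minimum $s$--$s'$ cut of $H+A$ with probability $2^{-O(k\log k)}$.
\end{theorem}

A \emph{rail system} is a partition of $V$ into nonempty sets $S^+,S^-$ and linearly ordered, possibly empty sets $R_1,\dots,R_k$, called \emph{rails}. A \emph{prefix cut} is the union of $S^+$ and a prefix of each rail.

\begin{lemma}\label{lem:rails}
Let $H$ be a connected multigraph on $V$, and let $S^+,S^-\subseteq V$ be disjoint and nonempty. For fixed $k$, we can sample a rail system with these sets $S^+,S^-$ in linear time so that the following holds. Suppose that $S^+\subseteq K\subseteq V\setminus S^-$, at most $k$ edges of $H$ leave $K$, every component of $H[K]$ meets $S^+$, and every component of $H[V\setminus K]$ meets $S^-$. Then $K$ is a prefix cut with probability $2^{-O(k\log k)}$.
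\end{lemma}
\begin{proof}
Merge $S^+$ into a vertex $s$ and $S^-$ into a vertex $s'$, and apply Theorem~\ref{thm:aug}. Compute a maximum family of edge-disjoint $s$--$s'$ paths in $H+A$. If there are more than $k$ paths, return an arbitrary rail system.

Otherwise, delete the edges of these paths and call the remaining components \emph{blobs}. Since $H+A$ is connected, each blob contains a vertex of some path. Assign each blob to one such vertex on one such path. For each path, form a rail by listing its assigned blobs in path order, with an arbitrary order inside each blob. Omit $s$ and $s'$.

After the merging, both sides of $K$ are connected in $H$. So the set $F$ of edges of $H$ leaving $K$ is a minimal $s$--$s'$ cut. Suppose that $F$ is a minimum cut of $H+A$. Then no edge of $A$ leaves $K$. There are exactly $|F|$ paths, each uses exactly one edge of $F$, and together they use all of $F$. Hence $K$ meets every path in a prefix and splits no blob. It is therefore a prefix cut.
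\end{proof}

\section{Normalization and the Pieces of a Cut}\label{sec:simple}

Divide $c_j$ by $b_j+1$. A cut $X$ is now feasible if and only if $c_j(\partial X)<1$ for every $j$. We write $c_j(A,B)$ for the cost of the edges between disjoint sets $A$ and $B$. Define the \emph{weight} $w=c_1+\dots+c_t$ and the \emph{volume} $\vol(X)=\sum_{v\in X}w(\partial\{v\})$. Every feasible cut has weight less than $t$.

\begin{proposition}\label{prop:prep}
In $\tO(mn^2)$ time, we can either solve the instance or contract it so that:
\begin{enumerate}
\item every cut has weight at least $1$;
\item $w(E)<tn$;
\item we can sample, in $O(m)$ time, a spanning tree $T$ with $\Pr(e\in T)\le3w(e)$ for all $e\in E$.
\end{enumerate}
The contraction preserves all feasible cuts.
\end{proposition}
\begin{proof}
Compute a minimum-weight cut. If its weight is less than $1$, it is feasible. Otherwise (1) holds, and contraction preserves it.

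Starting from the partition $\{V\}$, repeatedly split any part whose induced subgraph has a cut of weight less than $t$. Then contract each final part. No feasible cut splits a final part, and the surviving edges have weight less than $tn$. This takes $O(n)$ min-cut computations of $\tO(mn)$ time each~\cite{NI92}. If only one vertex remains, there is no feasible cut.

By (1) and the Tutte--Nash-Williams theorem, there is a fractional packing of spanning trees of value at least $1/2$ under the capacities $w$. Multiplicative weights finds a packing of value at least $1/3$, with $\tO(m)$ trees, in $\tO(m^2)$ time; see~\cite{CQ17}. Sampling from it gives (3).
\end{proof}

From now on we assume (1)--(3), and we set
\[
\delta=\frac1{8t^3},\qquad \eps=\frac{\delta}{4t},\qquad k=6(t+1).
\]
For the analysis, suppose that a feasible cut exists, and let $K^*$ be one of minimum weight. Start with the partition $\{K^*,V\setminus K^*\}$, and repeatedly split any part whose induced subgraph has a cut of weight less than $\eps$. The final parts are the \emph{pieces}.

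\begin{proposition}\label{prop:pieces}
There are at most $4t$ pieces. The edges that join different pieces and are not in $\partial K^*$ have total weight at most $\delta$.
\end{proposition}
\begin{proof}
When there are $q$ parts, the edges between them have weight at most $t+q\eps$. Each part has a boundary of weight at least $1$, so $q\le2(t+q\eps)$. Since $\eps\le1/4$, this gives $q\le4t$. The splits therefore cut weight at most $4t\eps=\delta$.
\end{proof}

Name the pieces $Q_0,Q_1,\dots,Q_f$ so that $\vol(Q_1)\le\dots\le\vol(Q_f)\le\vol(Q_0)$. Replacing $K^*$ by its complement if necessary, assume $Q_0\cap K^*=\emptyset$.

\begin{lemma}\label{lem:charge}
There are distinct criteria $j_1,\dots,j_f$ such that, for each $r$, the edges of $\partial K^*$ with no end in $Q_1\cup\dots\cup Q_r$ have $c_{j_r}$-cost at most $\delta$. In particular, $f\le t$.
\end{lemma}
\begin{proof}
For nonempty $I\subseteq\{1,\dots,f\}$, let $X_I=\bigcup_{i\in I}Q_i$. Say that criterion $j$ is \emph{full} for $I$ if
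\[
c_j(\partial K^*)\ge1/t\qquad\text{and}\qquad c_j(\partial K^*\setminus\partial X_I)\le\delta .
\]
We first show that each $I$ has a full criterion. By Proposition~\ref{prop:pieces}, we have $w(\partial X_I\setminus\partial K^*)\le\delta$. If $X_I$ is infeasible, choose $j$ with $c_j(\partial X_I)\ge1$. Then $c_j(\partial K^*\cap\partial X_I)\ge1-\delta$, while $c_j(\partial K^*)<1$, so $j$ is full. If $X_I$ is feasible, then $w(\partial X_I)\ge w(\partial K^*)$, and so $w(\partial K^*\setminus\partial X_I)\le\delta$. Since $w(\partial K^*)\ge1$, some $j$ has $c_j(\partial K^*)\ge1/t$, and this $j$ is full.

There are fewer than $8t^2$ pairs of pieces. So for each $j$ with $c_j(\partial K^*)\ge1/t$, we can fix a pair of pieces joined by edges of $\partial K^*$ of $c_j$-cost more than $\delta$. Let $\chi_j(I)\in\mathbb F_2$ indicate whether $X_I$ contains exactly one piece of this pair. Then $\chi_j$ is a linear function of the indicator vector of $I$, and $\chi_j(I)=1$ whenever $j$ is full for $I$.

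Let $J_r$ be the set of criteria that are full for some nonempty $I\subseteq\{1,\dots,r\}$. The functions $\chi_j$ for $j\in J_r$ have no common nonzero root in $\mathbb F_2^r$, so $|J_r|\ge r$. We can thus choose $j_r\in J_r\setminus\{j_1,\dots,j_{r-1}\}$ for $r=1,\dots,f$ in turn. If $j_r$ is full for $I\subseteq\{1,\dots,r\}$, then every edge of $\partial X_I$ has an end in $Q_1\cup\dots\cup Q_r$, which gives the bound.
\end{proof}

\section{Reducing a General Graph to Rails}\label{sec:reduce}

A \emph{rail instance} is a rail system with $k$ rails, together with a set $E_j\subseteq E$ of \emph{home edges} for each criterion $j$. Its \emph{size} is $h=\prod_{j=1}^t\max\{1,c_j(E_j)\}$. A \emph{target} is a feasible prefix cut $K$ with
\[
c_j(\partial K\setminus E_j)\le1/8\qquad\text{for all }j.
\]
We will sample rail instances until $K^*$ is a target. The first step is to pass to an unweighted graph in which the pieces have small boundary.

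\begin{lemma}\label{lem:skeleton}
In $O(m)$ time, we can sample a connected spanning subgraph $H$ of $G$ such that, with probability $\Omega(1)$, every piece is connected in $H$ and at most $k$ edges of $H$ join different pieces.
\end{lemma}
\begin{proof}
Let $H$ consist of the tree $T$ from Proposition~\ref{prop:prep} and a sample that contains each edge $e$ independently with probability $w(e)/(1+w(e))$. The sample misses an edge set $F$ with probability between $e^{-w(F)}$ and $1/(1+w(F))$.

Let $B$ be the set of edges joining different pieces, so $w(B)\le t+1$. By Markov's inequality, $|T\cap B|\le k$ with probability at least $1/2$. Fix such a tree $T$. The forest $T-B$ has at most $k+1$ components, each inside a piece.

Call two components in the same piece \emph{linked} if the edges between them have weight at least $\eps/k^2$. Any bipartition of a piece cuts weight at least $\eps$, and at most $(k+1)^2/4\le k^2$ pairs of components cross it. Hence the links connect the components within each piece, and we can choose at most $k$ links that do so. It suffices for the sample to miss $B$ and to contain an edge from each chosen link. These events concern disjoint edge sets, and each has probability $\Omega(1)$.
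\end{proof}

A \emph{profile} consists of a number $f\in\{1,\dots,t\}$, a nonempty set $P\subseteq\{1,\dots,f\}$, distinct criteria $j_1,\dots,j_f$, and powers of two $1\le L_1\le\dots\le L_f\le4tn$. There are $O(\log^tn)$ profiles. A profile is \emph{correct} if $f$ and the $j_r$ are as in Lemma~\ref{lem:charge}, $K^*=\bigcup_{r\in P}Q_r$, and $L_r/2<\vol(Q_r)\le L_r$ for all $r\ge1$. A correct profile exists because $1\le\vol(Q_r)<2tn$.

\begin{lemma}\label{lem:trial}
Given a profile, there is an $O(m)$-time randomized procedure that either aborts or returns a rail instance of size $O(n^{t-f}L_1\cdots L_f)$. If the profile is correct, then $K^*$ is a target of the returned instance with probability $\Omega(L_1\cdots L_f/n^f)$.
\end{lemma}
\begin{proof}
The procedure has four steps.
\begin{enumerate}
\item Sample $H$ by Lemma~\ref{lem:skeleton}. Sample vertices $v_0,\dots,v_f$ independently, with probability proportional to volume. Abort if two coincide, or if $\vol(\{v_r\})>L_r$ for some $r\ge1$.
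\item For each $r\ge1$, apply Lemma~\ref{lem:rails} to $H$ with $S^+=\{v_r\}$ and $S^-=\{v_i:i\ne r\}$. Let $U_r$ consist of $v_r$ and, from each rail, the longest prefix of volume at most $L_r$.
\item Let $E_{j_r}$ be the set of edges with an end in $U_1\cup\dots\cup U_r$. For every other criterion $j$, let $E_j=E$.
\item Apply Lemma~\ref{lem:rails} to $H$ with $S^+=\{v_r:r\in P\}$ and $S^-=\{v_r:r\notin P\}$. Return this rail system with the sets $E_j$.
\end{enumerate}
We always have $\vol(U_r)\le(k+1)L_r$, and so $w(E_{j_r})\le t(k+1)L_r$. Together with $w(E)<tn$, this gives the size bound.

Now let the profile be correct. We have $v_0\in Q_0$ with probability at least $1/(t+1)$, and $v_r\in Q_r$ with probability at least $L_r/(4tn)$ for $r\ge1$. Condition on these events and on the success of Lemma~\ref{lem:skeleton}. The procedure then does not abort.

Every piece is connected in $H$ and contains its own sampled vertex. So $Q_r$ satisfies the hypotheses of Lemma~\ref{lem:rails} in Step 2, and $K^*$ satisfies them in Step 4. All $f+1$ applications succeed with probability $\Omega(1)$. In that case $K^*$ is a prefix cut. Also $Q_r\subseteq U_r$, because $Q_r$ consists of $v_r$ and rail prefixes of volume at most $L_r$. Lemma~\ref{lem:charge} now gives $c_{j_r}(\partial K^*\setminus E_{j_r})\le\delta\le1/8$.
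\end{proof}

\section{The Search Process}\label{sec:search}

Fix a rail instance. A \emph{box} divides each rail $R_i$ into three consecutive, possibly empty parts: an inner part, a \emph{window} $Z_i$, and an outer part. Let $\In$ be the union of $S^+$ and the inner parts, and let $\Out$ be the union of $S^-$ and the outer parts. A prefix cut \emph{fits} the box if it contains $\In$ and avoids $\Out$. Every such cut pays
\[
\phi_j=c_j(\In,\Out).
\]
For distinct rails $i$ and $i'$, define
\[
x_j(i,i')=c_j(Z_i,Z_{i'}),\qquad
p_j(i,i')=c_j(\In\cap R_i,\Out\cap R_{i'})+c_j(\Out\cap R_i,\In\cap R_{i'}).
\]
The \emph{deficit} of the pair in criterion $j$ is the least $u\in\{0,1,2\}$ with $p_j(i,i')\ge(2-u)\,x_j(i,i')$. Two rails are \emph{tied} if they have positive deficit in some criterion. Tied rails have nonempty windows.

To \emph{shrink} a box is to move initial or final segments of its windows into $\In$ or $\Out$, respectively. This cannot increase $x_j$ or decrease $p_j$, so it cannot increase any deficit.

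For a set $D$ of rails, let $Z_D=\bigcup_{i\in D}Z_i$. Call $D$ \emph{closed} if no rail in $D$ is tied to a rail outside $D$. A \emph{local solution} on $D$ is a set $Y\subseteq Z_D$ that meets each window of $D$ in a prefix. Its \emph{local cost} is
\[
\ell_j(Y)=c_j\bigl(\In\cup Y,\ \Out\cup(Z_D\setminus Y)\bigr)-\phi_j .
\]
This ignores all edges that touch a window outside $D$. We say that $Y$ is \emph{light} in criterion $j$ if
\[
2\ell_j(Y)+\phi_j/2<1 .
\]
A cut $K$ that fits the box is \emph{light on $D$} in criterion $j$ if $K\cap Z_D$ is.

The next lemma is our analogue of the bound on small cuts in~\cite{GHLL22}.

\begin{lemma}\label{lem:unique}
Let $D$ be closed, and let $Y\ne Y'$ be local solutions on $D$ that are both light in every criterion. Then each of $Y'\setminus Y$ and $Y\setminus Y'$ is either empty or a feasible cut.
\end{lemma}
\begin{proof}
Suppose that $X=Y'\setminus Y$ is nonempty. It is a proper subset of $V$, since it avoids $S^+$. Consider an edge of $\partial X$, and let $v$ be its end outside $X$. If $v\in\In\cup Y$, the edge is counted in $\ell_j(Y)$. If $v\in\Out\cup(Z_D\setminus Y')$, it is counted in $\ell_j(Y')$. Otherwise $v$ lies in a window outside $D$. As $D$ is closed, edges of this last kind cost at most
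\[
\sum_{i\in D,\ i'\notin D}x_j(i,i')\ \le\ \frac12\sum_{i\in D,\ i'\notin D}p_j(i,i')\ \le\ \frac{\phi_j}2 .
\]
Thus $c_j(\partial X)\le\ell_j(Y)+\ell_j(Y')+\phi_j/2<1$ for every $j$.
\end{proof}

We next record when a target must be light. Define the \emph{mass} of $D$ in criterion $j$ as
\[
\mu_j(D)=8\sum_{v\in Z_D}c_j\bigl(E_j\cap\partial\{v\}\bigr).
\]

\begin{lemma}\label{lem:light}
Let $K$ be a target that fits the box, and fix a criterion $j$.
\begin{enumerate}
\item If $D$ and $D'$ are disjoint, then $K$ is light on at least one of them.
\item If $\mu_j(D)<1$, then $K$ is light on $D$.
\item If $K$ is light on $D$, then it is light on every subset of $D$. It also stays light on $D$ if we shrink windows of $D$ in such a way that $K$ still fits.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\ell^D=\ell_j(K\cap Z_D)$ for the local cost on $D$.

(1) The terms $\ell^D$, $\ell^{D'}$ and $\phi_j$ count disjoint subsets of $\partial K$, so their sum is less than $1$. If $K$ were light on neither set, we would have $\ell^D+\ell^{D'}+\phi_j/2\ge1$.

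(2) Every edge counted in $\ell^D$ belongs to $\partial K$ and has an end in $Z_D$. The home edges among them cost less than $1/8$, and the others cost at most $1/8$. So $\ell^D<1/4$. Also $\phi_j<1$, and hence $2\ell^D+\phi_j/2<1$.

(3) The sum $\ell^D+\phi_j$ is the cost of the edges of $\partial K$ inside $\In\cup\Out\cup Z_D$. Passing to a subset of $D$ cannot increase this sum and does not change $\phi_j$. Shrinking windows of $D$ does not change the sum and cannot decrease $\phi_j$. In both cases $2\ell^D+\phi_j/2=2(\ell^D+\phi_j)-\frac32\phi_j$ does not increase.
\end{proof}

We shrink a window by choosing a \emph{pivot} $y\in Z_i$. Let $Z_i^<$ and $Z_i^>$ be the parts of the window before and after $y$. Declaring $y$ \emph{in} moves $Z_i^<\cup\{y\}$ to $\In$ and leaves the window $Z_i^>$. Declaring $y$ \emph{out} moves $\{y\}\cup Z_i^>$ to $\Out$ and leaves the window $Z_i^<$.

\begin{lemma}\label{lem:pivot}
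Suppose that rails $i,i'$ have positive deficit in criterion $j$. For every pivot $y\in Z_i$, there is a \emph{matching pivot} $z\in Z_{i'}$ such that this deficit strictly decreases if one of $y,z$ is declared in and the other out.
\end{lemma}
\begin{proof}
Let $z$ be the first vertex of $Z_{i'}$ such that, with $Z_{i'}$ split at $z$,
\begin{equation}\label{eq:pivot}
c_j(Z_i^<,Z_{i'}^>)\le c_j(Z_i^>,Z_{i'}^<\cup\{z\}).
\end{equation}
The last vertex of $Z_{i'}$ satisfies this, so $z$ exists. Write $x,p$ for the values $x_j(i,i'),p_j(i,i')$ before the declarations, and $x',p'$ for their values afterwards. We claim that $p'\ge p+x'$.

If $y$ is out and $z$ is in, then $x'$ is the left side of \eqref{eq:pivot}. The edges on the right side are newly counted in $p'$, which proves the claim in this case.

If $y$ is in and $z$ is out, then $x'=c_j(Z_i^>,Z_{i'}^<)$. The edges between $Z_i^<$ and $\{z\}\cup Z_{i'}^>$ are newly counted in $p'$. They cost at least $x'$: either $z$ is the first vertex and $x'=0$, or the predecessor of $z$ violates \eqref{eq:pivot}.

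If the deficit was $u\ge1$, then $p'\ge(2-u)x+x'\ge(2-(u-1))x'$, so it is now at most $u-1$.
\end{proof}

The procedure $\Search(B,D,J)$ takes a box $B$, a nonempty closed set $D$ of rails, and a set $J$ of criteria in which the solution need not be light. It returns a list of local solutions on $D$. Each is stored as the vector of its prefix lengths on the rails of $D$, so it keeps its meaning in any larger box.

\medskip
\noindent\textbf{Procedure} $\Search(B,D,J)$.
\begin{enumerate}
\item Remove from $J$ every criterion $j$ with $\mu_j(D)<1$.
\item If $Z_D=\emptyset$, return the only local solution.
\item If the tie graph on $D$ has components $D_1,\dots,D_g$ with $g\ge2$, do the following for each ordered partition $(J_1,\dots,J_g)$ of $J$ into possibly empty sets. Call $\Search(B,D_a,J_a)$ for each $a$, and list all combinations of one returned solution from each call.
\item Otherwise, take a spanning tree of the tie graph, rooted at the lowest-numbered rail of $D$. Choose a median vertex of the root's window as its pivot. Going down the tree, give each rail a pivot that matches its parent's pivot, in some criterion where the two have positive deficit. For each of the $2^{|D|}$ ways to declare the pivots in or out, call $\Search(B',D,J)$ on the resulting box $B'$. Concatenate the returned lists.
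\item If $J=\emptyset$, discard the listed solutions that are not light in every criterion. If two distinct solutions remain, halt the whole algorithm with the feasible cut given by Lemma~\ref{lem:unique}. Otherwise, return the list.
\end{enumerate}
Exactly one of Steps 3 and 4 is executed when $Z_D\neq\emptyset$. Components of a closed set are closed, and shrinking creates no ties, so $D$ is closed in every call.

\begin{proposition}\label{prop:correct}
Let $K$ be a target that fits $B$ and is light on $D$ in every criterion outside $J$. Then $\Search(B,D,J)$ either halts with a feasible cut or returns a list containing $K\cap Z_D$.
\end{proposition}
\begin{proof}
We use induction on the recursion. The hypothesis still holds after Step 1, by Lemma~\ref{lem:light}(2). Step 2 is immediate.

In Step 3, for each $j\in J$, Lemma~\ref{lem:light}(1) shows that $K$ fails to be light on at most one component. Assign $j$ to that component, or to any component if there is none. For $j\notin J$, the cut $K$ is light on all components by Lemma~\ref{lem:light}(3). So for this partition of $J$, the induction hypothesis applies to each call.

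In Step 4, the cut $K$ fits one of the boxes $B'$, and the induction hypothesis applies there by Lemma~\ref{lem:light}(3). Finally, if $J=\emptyset$, then $K\cap Z_D$ is light in every criterion and survives Step 5.
\end{proof}

\section{Analyzing the Branching of the Search Process}\label{sec:analysis}

We associate three numbers with a call, all measured after its Step 1:
\[
\Psi=\prod_{j\in J}\mu_j(D),\qquad N=\max\{1,|Z_D|\},\qquad \rho=2|D|-1+|J|+\Delta .
\]
Here $\Delta$ is the sum of the deficits over all pairs of rails in $D$ and all criteria. We call $\rho$ the \emph{rank}; it satisfies $1\le\rho\le2k+t+tk^2=O(t^3)$. Every factor of $\Psi$ is at least $1$. Hence none of $\Psi,N,\rho$ increases from a call to its children.

The \emph{work} of a call is the number of calls in its recursion tree, plus the number of combinations formed in Step 3 of those calls. The next lemma is our analogue of the linear bound on medium cuts: each criterion in $J$ contributes its mass only once.

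\begin{lemma}\label{lem:branch}
For some $\beta=O(\log n)$, every call returns at most $\beta^\rho\Psi$ solutions and has work at most $\beta^\rho N\Psi$.
\end{lemma}
\begin{proof}
A call that ends in Step 2 returns one solution and has work $1$. For the other calls, we use induction on $\rho$.

Suppose that the call executes Step 3. There are at most $k^t$ partitions of $J$. Fix one, and let $\rho_a$ and $\Psi_a$ be the values for the call on $D_a$. Then
\[
\sum_a\rho_a\le2|D|-g+|J|+\Delta\le\rho-1 .
\]
Also $\prod_a\Psi_a\le\Psi$, because each criterion goes to only one component. So this partition yields at most $\beta^{\rho-1}\Psi$ combinations. In total, the call returns at most $k^t\beta^{\rho-1}\Psi$ solutions and has work at most $1+k^t(k+1)\beta^{\rho-1}N\Psi$.

Now suppose that the call executes Step 4. Its \emph{phase} consists of the call itself and all descendants of rank $\rho$ that execute Step 4. A child of rank $\rho$ has the same set $J$ and the same deficits as its parent. Its tie graph is therefore still connected, so it either belongs to the phase or ends in Step 2. Consequently the phase is a subtree of the recursion tree, and every child of a phase call that leaves the phase has smaller rank or ends in Step 2.

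If the pivots of a child are not all declared the same way, then they disagree along some edge of the spanning tree. By Lemma~\ref{lem:pivot}, that child has smaller rank. So only the all-in child and the all-out child can stay in the phase. These two have disjoint sets $Z_D$, and in each of them the root's window is at most half as large as before. It follows that the phase has at most $1+\log_2n$ generations, and that the calls in one generation have pairwise disjoint nonempty sets $Z_D$.

Both $|Z_D|$ and $\mu_j(D)$ are sums over the vertices of $Z_D$. Summing over the calls $\nu$ in one generation, we get
\[
\sum_\nu N_\nu\Psi_\nu\le N\Psi,\qquad\text{and, if }J\ne\emptyset,\qquad\sum_\nu\Psi_\nu\le\Psi .
\]
For the second inequality, use additivity for one criterion of $J$ and monotonicity for the others.

Each phase call $\nu$ has at most $2^k$ children outside the phase. Each such child returns at most $\beta^{\rho-1}\Psi_\nu$ solutions and has work at most $\beta^{\rho-1}N_\nu\Psi_\nu$. The total work is thus at most $(1+2^k)(1+\log_2n)\beta^{\rho-1}N\Psi$. If $J\neq\emptyset$, the call returns at most $2^k(1+\log_2n)\beta^{\rho-1}\Psi$ solutions. If $J=\emptyset$, it returns at most one, by Step 5.

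All of these bounds are as claimed once $\beta$ is a large enough multiple of $\log n$.
\end{proof}

\begin{theorem}\label{thm:search}
There is a deterministic algorithm that, given a rail instance of size $h$, runs in time $(m+nh)(\log n)^{O(t^3)}$ and returns a feasible cut whenever the instance has a target.
\end{theorem}
\begin{proof}
Call \Search{} with each window equal to its whole rail, with $D$ the set of all rails, and with $J=\{1,\dots,t\}$. If it does not halt with a feasible cut, test the prefix cut given by each returned solution. By Proposition~\ref{prop:correct}, the list contains every target. Since $\mu_j(D)\le16\,c_j(E_j)$, the initial call has $\Psi=O(h)$. By Lemma~\ref{lem:branch}, its work and its list size are at most $nh(\log n)^{O(t^3)}$.

It remains to implement each unit of work in polylogarithmic time. Order the vertices as $S^+,R_1,\dots,R_k,S^-$, and view each edge as a point in the plane, given by the positions of its ends. Each of $\phi_j$, $x_j$, $p_j$, $\ell_j$, the two sides of \eqref{eq:pivot}, and the cost of a prefix cut is a sum over $O(1)$ rectangles. A two-dimensional range tree, built in $\tO(m)$ time, evaluates such sums in $O(\log^2n)$ time. The masses come from prefix sums along the rails.

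Condition \eqref{eq:pivot} is monotone in $z$, so binary search finds matching pivots. Linked lists can be concatenated in constant time. Step 5 examines at most $2^k$ solutions, since every child of a call with $J=\emptyset$ returns at most one.
\end{proof}

\section{Putting it together: Bounds for Multicriteria Minimum Cut}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:prep}, which takes $\tO(mn^2)\le\tO(mn^t)$ time. For each of the $O(\log^tn)$ profiles, run
\[
\Theta\Bigl(\log n\cdot\prod_{r=1}^f\frac{4tn}{L_r}\Bigr)
\]
independent trials. A trial runs the procedure of Lemma~\ref{lem:trial} and, unless it aborts, applies Theorem~\ref{thm:search} to the result. Return the first feasible cut that is found.

Suppose that a feasible cut exists. For the correct profile, with probability $1-1/\mathrm{poly}(n)$, some trial has $K^*$ as a target. That trial finds a feasible cut.

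Up to a factor of $(\log n)^{O(t^3)}$, the trials for any one profile take time
\[
\frac{n^f}{L_1\cdots L_f}\,\bigl(m+n\cdot n^{t-f}L_1\cdots L_f\bigr)\ \le\ mn^t+n^{t+1}.
\]
This is $O(mn^t)$ because $G$ is connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
Use binary search on $b_t$ for the first problem, and on a common budget for the second. This takes $O(\log C)$ calls to Theorem~\ref{thm:main}. Repeating each call $O(1+\log\log C)$ times keeps the total error probability at $1/\mathrm{poly}(n)$.
\end{proof}

\appendix
\section{Reduction from Weighted Clique}\label{sec:clique}

We prove Theorem~\ref{thm:clique}. The construction starts from the parallel paths of~\cite{BCX23}. By standard reductions and binary search, it suffices to solve the following problem. Given functions $g_{ii'}:[n]^2\to\{0,\dots,W\}$ for $1\le i<i'\le t$, with $W$ polynomial in $n$, and an integer $\theta$, decide whether some $a\in[n]^t$ has
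\[
g(a):=\sum_{i<i'}g_{ii'}(a_i,a_{i'})\le\theta .
\]

Join two vertices $s,s'$ by $t$ paths of $n$ edges each. Let $u_{i,1},\dots,u_{i,n-1}$ be the interior vertices of path $i$, in order from $s$. For $a\in[n]^t$, let $K_a=\{s\}\cup\{u_{i,x}:x<a_i\}$. This cut uses edge number $a_i$ of path $i$. All costs not specified below are zero.

For $i<i'$ and $x,y\in[n-1]$, add a \emph{cross edge} $u_{i,x}u_{i',y}$ of $c_3$-cost
\[
2W-\bigl(g_{ii'}(x+1,y+1)-g_{ii'}(x+1,y)-g_{ii'}(x,y+1)+g_{ii'}(x,y)\bigr)\ \ge\ 0 .
\]
The indicator that $K_a$ cuts this edge is $[x<a_i]+[y<a_{i'}]-2[x<a_i][y<a_{i'}]$. Summing over $x$ and $y$, the product term telescopes. So the cross edges between the two paths contribute $2g_{ii'}(a_i,a_{i'})-4Wa_ia_{i'}$, plus terms that each depend on at most one coordinate of $a$. The total cost of the cross edges cut by $K_a$ is therefore
\[
2g(a)-2W\Bigl(\sum_ia_i\Bigr)^2+\sum_i\psi_i(a_i),
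\]
where the $\psi_i$ are polynomially bounded integer functions that we can compute in $O(n^2)$ time.

Let $\Gamma=\max_{i,x}|\psi_i(x)|$. Give edge number $x$ of path $i$ the costs $c_1=x$, $c_2=n-x$ and $c_3=\Gamma-\psi_i(x)$. For each $A\in\{t,\dots,tn\}$, consider the budgets
\[
b_1=A,\qquad b_2=tn-A,\qquad b_3=2\theta-2WA^2+t\Gamma,\qquad b_j=0\quad(j>3),
\]
skipping $A$ if $b_3<0$. The cut $K_a$ meets these budgets exactly when $\sum_ia_i=A$ and $g(a)\le\theta$.

To exclude all other cuts, choose an integer $M$ larger than all the budgets. For each $i$, add $M$ to $b_i$ and to the $c_i$-cost of every edge of path $i$. This does not affect the feasibility of any $K_a$. A feasible cut now crosses each path at most once. If it kept $s$ and $s'$ together, it would cross each path an even number of times, hence not at all, which is impossible. So it is some $K_a$ or the complement of one.

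We have produced $O(n)$ instances, each with $O(n)$ vertices and polynomially bounded costs. One of them is feasible if and only if $\min_ag(a)\le\theta$. Solving them all takes $\tO(n^{\gamma+1})$ time. \qed

\end{document}
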